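\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumpt}[thm]{Assumption}
\newtheorem*{remark}{Remark}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\newcommand{\R}{\mathbb R}
\newcommand{\Sset}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathfrak L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}

\title{A controllability characterization of exponential ergodicity\\
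for degenerate diffusions with countable switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize exponential ergodicity for diffusions with countably many
state-dependent regimes. Under a joint Lyapunov inequality, the process is
exponentially ergodic in weighted total variation if and only if its control
system has a state that is approximately reachable from everywhere and whose
reachable set at some fixed time is not Lebesgue null. The drifts need only be
$C^1$ and the diffusion coefficients $C^2$. Sufficiency rests on a local
minorization in which Brownian and switching-time variations act together, and
this also gives a H\"ormander criterion across regimes. Necessity rests on a
dichotomy at recurrent states of the control system: either some controlled
path is regular, or every transition law is carried by countably many
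submanifolds of positive codimension. A smooth example shows that the dichotomy
fails without recurrence.
\end{abstract}

\noindent\textit{Keywords:} Regime-switching diffusion; local minorization;
controllability; exponential ergodicity; H\"ormander condition.\\
\textit{2020 Mathematics Subject Classification:} 60J60; 60J25; 93B03.

\section{Introduction}

A regime-switching diffusion is a Markov process $Z=(X,\Lambda)$ in which
\begin{equation}\label{eq:model}
dX_t=b_{\Lambda_{t-}}(X_t)\,dt+\sigma_{\Lambda_{t-}}(X_t)\,dW_t,
\qquad X_t\in\R^d,
\end{equation}
and the regime $\Lambda$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$. Here $W$
is a Brownian motion in $\R^m$, and the regimes form a countable set $\Sset$.
The matrices $\sigma_i$ may have any rank, including zero. We ask exactly which
such processes, among those with a Lyapunov function, converge in total
variation. The answer depends only on the associated control system.

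Most known criteria obtain smoothing within a fixed regime. This is the case in
Xi and Zhu \cite{XZ}, Cloez and Hairer \cite{CH}, Tong and Majda \cite{TM}, and
the recent time-periodic theory of Branicki and Uda \cite{BU}. When all
$\sigma_i$ vanish, smoothing comes from the switching times. Submersion and
bracket criteria for that case are due to Bakhtin and Hurth \cite{BH} and
Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}. An example in \cite{BHS}
shows that their strong bracket condition is not necessary for smooth fields.

The closest result is that of Cheng \cite{Cheng}, who allows every frozen
transition law to be singular. Cheng proves local minorization from one
controlled path whose endpoint is a submersion in the Brownian control, for
$b_i\in C^{d+3}$, $\sigma_i\in C^{d+4}$ and continuous rates. Exponential
ergodicity follows if a Lyapunov sublevel set can be steered near the start of
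that path at one common time. These conditions are sufficient but not
necessary. For instance, they exclude every system without Brownian noise.

We prove the following.
(1)~Theorem~\ref{thm:local} gives Cheng's lower bound for $b_i\in C^1$ and
$\sigma_i\in C^2$ in every dimension, with lower semicontinuous rates. Its rank
condition is weaker, since switching times may be varied as well.
(2)~Theorem~\ref{thm:converse} shows that this rank condition is also necessary
at every recurrent state of the control system.
(3)~Theorem~\ref{thm:ergodic} turns this into a necessary and sufficient
condition for exponential ergodicity, with no common entrance time.
(4)~Theorem~\ref{thm:bracket} gives a bracket criterion mixing all regimes, of
the kind suggested in \cite[Section~5]{TM}. The coefficient criterion of
\cite{Cheng} covers systems that reduce to affine ones by feedback.
(5)~Proposition~\ref{prop:counter} shows that recurrence cannot be dropped from
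(2), even for $C^\infty$ coefficients.

The link between regular controls and positive densities goes back to Ben Arous
and L\'eandre \cite{BAL} and Aida, Kusuoka and Stroock \cite{AKS}, whose
characterizations assume a nondegenerate Malliavin matrix. Discrete-time
versions are in \cite{MC,CA,Shi}. Like \cite{HM,Cheng}, we average over a
finite-dimensional family of Cameron--Martin shifts. Cheng controls the
derivatives of this family by a support theorem for flows in the $C^1$
topology, which is what requires smoothness growing with $d$. We use only
uniform closeness, a Lipschitz bound and Brouwer's theorem.

For the converse, Sard's theorem is not available, because the controls form an
infinite-dimensional space and the coefficients have few derivatives. We select
a controlled path of maximal rank, a device familiar from orbit theory
\cite{Sus}. Recurrence turns it into local first integrals near every
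accessible state. These pass to the diffusion along a continuous curve of
Wong--Zakai approximations.

Section~\ref{sec:main} states the results and deduces the ergodic theorem.
Section~\ref{sec:proofs} proves the bracket criterion, the minorization and its
converse. Section~\ref{sec:examples} contains examples, and
Appendix~\ref{app} three lemmas on stochastic flows.

\section{Assumptions and main results}\label{sec:main}

\subsection{Model and local assumptions}

Let $\Sset$ be finite or countably infinite, with the discrete topology, and
put $E=\R^d\times\Sset$. The symbol $\Leb$ denotes Lebesgue measure on $\R^d$
and also its product with counting measure on $E$. The words \emph{null} and
\emph{singular} refer to $\Leb$. The columns of $\sigma_i$ are
$\sigma_i^{(k)}$, and
$b_i^\circ=b_i-\frac12\sum_kD\sigma_i^{(k)}\sigma_i^{(k)}$ is the Stratonovich
drift. Lie brackets are $[f,g]=Dg\,f-Df\,g$.

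\begin{assumpt}\label{ass:local}
For every $i\in\Sset$:
\begin{enumerate}[label=(\roman*)]
\item $b_i\in C^1(\R^d;\R^d)$ and $\sigma_i\in C^2(\R^d;\R^{d\times m})$;
\item each $q_{ij}\ge0$, $j\ne i$, is lower semicontinuous, and
$q_i=\sum_{j\ne i}q_{ij}$ is locally bounded.
\end{enumerate}
\end{assumpt}

This assumption is in force throughout. The orders in (i) are the lowest
integer orders that ensure $b_i^\circ\in C^1$, so that the control system can
be linearized. Interlacing, as in \cite[Section~2]{XZ}, defines a
right-continuous strong Markov process $Z$ up to a lifetime $\zeta$. We write
$P_t(z,A)=\PP_z(t<\zeta,\,Z_t\in A)$.

\subsection{Controlled paths and local minorization}

A \emph{plan} $\gamma$ of duration $T>0$ consists of a word
$\iota=(\iota_0,\dots,\iota_n)$ of regimes with $\iota_{r-1}\ne\iota_r$, times
$0=\tau_0<\dots<\tau_{n+1}=T$, and a control $u\in L^2([0,T];\R^m)$. Put
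$\lambda_t=\iota_r$ on $[\tau_r,\tau_{r+1})$. The plan is \emph{admissible
from} $z=(x,\iota_0)$ if the solution of
\[
\dot\phi_t=b^\circ_{\lambda_t}(\phi_t)+\sigma_{\lambda_t}(\phi_t)u_t,
\qquad\phi_0=x,
\]
exists on $[0,T]$ and $q_{\iota_{r-1}\iota_r}(\phi_{\tau_r})>0$ for
$1\le r\le n$. Its \emph{endpoint} is $(\phi_T,\iota_n)$.

Let $J_{t,t'}$ be the propagator from time $t'$ to time $t$ of the equation
linearized along $\phi$. Define
\begin{equation}\label{eq:R}
\begin{aligned}
\RR^\sigma(z,\gamma)&=\operatorname{span}
 \{J_{T,t}\,\sigma^{(k)}_{\lambda_t}(\phi_t):0\le t<T,\ 1\le k\le m\},\\
\RR(z,\gamma)&=\RR^\sigma(z,\gamma)+\operatorname{span}
 \{J_{T,\tau_r}(b^\circ_{\iota_{r-1}}-b^\circ_{\iota_r})(\phi_{\tau_r}):
 1\le r\le n\}.
\end{aligned}
\end{equation}
The \emph{rank} of the plan is $\dim\RR(z,\gamma)$, and the plan is
\emph{regular} if its rank is $d$. The hypothesis of
\cite[Section~2.2]{Cheng} is $\RR^\sigma=\R^d$. When all $\sigma_i$ vanish,
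regularity is the submersion condition of \cite[Theorem~4.2]{BLMZ}.

\begin{thm}[Local minorization]\label{thm:local}
Let a plan of duration $T$ be admissible and regular from $(p,\iota_0)$, with
endpoint $(y_*,\iota_n)$. Then there exist a neighborhood $U$ of $p$, a ball
$B_*$ centered at $y_*$ and $c_*>0$ such that, for all $x\in U$ and all Borel
$D\subset\R^d$,
\begin{equation}\label{eq:local}
P_T((x,\iota_0),D\times\{\iota_n\})\ge c_*\Leb(D\cap B_*).
\end{equation}
\end{thm}

Let $\OO_T(z)\subset E$ be the set of endpoints of plans of duration $T$
admissible from $z$, and put
\[
\Gamma(z)=\overline{\textstyle\bigcup_{T>0}\OO_T(z)}.
\]
States in $\Gamma(z)$ are \emph{accessible from} $z$. Call $z$
\emph{control-recurrent} if it is accessible from every state of $\Gamma(z)$.
A state accessible from all of $E$ is control-recurrent.

\begin{thm}[Converse at recurrent states]\label{thm:converse}
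For a control-recurrent state $z$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some plan is admissible and regular from $z$.
\item There are $T>0$ and a nonzero measure $\nu$ with $P_T(z',\cdot)\ge\nu$
for all $z'$ in a neighborhood of $z$.
\item For some $T>0$, the measure $P_T(z,\cdot)$ is not singular.
\item For some $T>0$, the set $\OO_T(z)$ is not null.
\end{enumerate}
If they fail, let $d_*<d$ be the largest rank of a plan admissible from $z$.
Then for each $T$ a countable union of $C^1$ submanifolds of dimension $d_*$
contains $\OO_T(z)$ and carries $P_T(z,\cdot)$.
\end{thm}

\subsection{Exponential ergodicity}

We use the Lyapunov condition of \cite[Section~2.3]{Cheng}.

\begin{assumpt}\label{ass:lyap}
There is $V:E\to[1,\infty)$, of class $C^2$ in $x$ and with compact sublevel
sets, such that $\sum_{j\ne i}q_{ij}(x)|V(x,j)-V(x,i)|$ is locally bounded and,
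for some $a>0$ and $b\ge0$,
\[
b_i\cdot\nabla V+\tfrac12\operatorname{tr}(\sigma_i\sigma_i^\top D^2V)
+\sum_{j\ne i}q_{ij}\,\bigl(V(\cdot,j)-V(\cdot,i)\bigr)\le-aV+b
\]
at every $(x,i)\in E$.
\end{assumpt}

Write $\|\mu\|_V=\sup_{|f|\le V}|\int f\,d\mu|$.

\begin{thm}[Characterization of ergodicity]\label{thm:ergodic}
Under Assumption~\ref{ass:lyap}, the process is nonexplosive and the following
are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are a unique invariant probability $\pi$ and constants $M,\rho>0$
with
\[
\|P_t(z,\cdot)-\pi\|_V\le MV(z)e^{-\rho t},\qquad t\ge0,\ z\in E.
\]
\item There is a probability $\pi$ such that $P_t(z,\cdot)\to\pi$ in total
variation for every $z\in E$.
\item Some state $z_*$ is accessible from every state of $\{V\le b/a\}$, and
some plan is admissible and regular from $z_*$.
\item Some state $z_*$ is accessible from every state of $\{V\le b/a\}$, and
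$\OO_T(z_*)$ is not null for some $T>0$.
\end{enumerate}
\end{thm}

The hypotheses of Cheng's ergodic theorem imply (c). Condition (d) involves no
derivative of the endpoint map.

\begin{proof}
We use Theorems~\ref{thm:local} and~\ref{thm:converse} and the lemmas of
Section~\ref{sec:proofs}. None of them relies on the present theorem.

\emph{1. Equivalence of \textup{(c)} and \textup{(d)}.}
It\^o's formula, stopped on leaving the sublevel sets of $V$, gives
nonexplosion and
\begin{equation}\label{eq:drift}
P_tV\le e^{-at}V+\tfrac ba(1-e^{-at}).
\end{equation}
This step is carried out in \cite[Section~2.3]{Cheng} and needs no smoothness
beyond Assumption~\ref{ass:local}. By Lemma~\ref{lem:approx}, $P_t(z,\cdot)$ is
carried by the closed set $\Gamma(z)$. Letting $t\to\infty$ and using
compactness of the sublevel sets, we see that $\Gamma(z)$ meets
$\{V\le b/a\}$. By transitivity of accessibility, \eqref{eq:trans}, a state
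$z_*$ as in (c) or (d) is accessible from all of $E$. Thus
Theorem~\ref{thm:converse} applies to it.

\emph{2. \textup{(c)} implies \textup{(a)}.}
Theorem~\ref{thm:local} gives an open set $U\ni z_*$, a time $T$ and a nonzero
measure $\nu$ with $P_T(z,\cdot)\ge\nu$ on $U$. By Lemma~\ref{lem:entrance},
each $z\in E$ has a neighborhood $N_z$ and a time $t_z$ with
$\inf_{N_z}P_{t_z}(\cdot,U)>0$.

We synchronize these times by a known argument for accessible Doeblin points;
compare \cite{Ben}. For $z\in\operatorname{supp}\nu$ we have
$\nu P_{t_z}(U)>0$. By right continuity and Fatou's lemma, $\nu P_t(U)>0$ on an
interval of times. The set
\[
\{t>0:\nu P_t\ge c\nu\text{ for some }c>0\}
\]
therefore contains an interval. It is closed under addition, so it contains a
half-line $[t_0,\infty)$. Fix $R>2b/a$, cover $\{V\le R\}$ by
$N_{z_1},\dots,N_{z_l}$, and put $h=t_0+T+\max_jt_{z_j}$. The Markov property
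gives $P_h(z,\cdot)\ge\varepsilon\nu$ on $\{V\le R\}$ for some $\varepsilon>0$.

Harris' theorem \cite[Theorem~1.2]{HaM} applies to a Markov kernel $\mathsf P$
that satisfies $\mathsf PV\le\theta V+K$ with $\theta<1$ and is minorized on
$\{V\le R\}$ for some $R>2K/(1-\theta)$. It gives a unique invariant
probability $\pi$ and $\|\mathsf P^n(z,\cdot)-\pi\|_V\le CV(z)\theta_1^n$ with
$\theta_1<1$. By \eqref{eq:drift} we may take $\mathsf P=P_h$. Each $\pi P_t$
is $P_h$-invariant, hence equals $\pi$. The bound $P_tV\le(1+b/a)V$ extends the
estimate to all times.

\emph{3. \textup{(b)} implies \textup{(c)}.}
Let $D$ be a null Borel set. By Lemma~\ref{lem:null}, some $z$ has $P_n(z,D)=0$
for all integers $n\ge1$, so $\pi(D)=0$. Thus $\pi\ll\Leb$. Take
$z_*\in\operatorname{supp}\pi$. Every neighborhood of $z_*$ is charged by
$P_t(z,\cdot)$ for large $t$, so $z_*\in\Gamma(z)$ for every $z$ by
Lemma~\ref{lem:approx}. Since $P_t(z_*,\cdot)\to\pi$ in total variation, these
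laws are not all singular. Theorem~\ref{thm:converse} gives a regular plan from
$z_*$.

Finally, (a) implies (b) because $V\ge1$.
\end{proof}

\subsection{A bracket criterion}

Let $\mathcal J\subset\Sset$ be a set of regimes with smooth coefficients near
a point $p$. Denote by $\LL_{\mathcal J}$ the smallest linear space of vector
fields near $p$ that contains
\[
\sigma_i^{(k)},\qquad b_i^\circ-b_j^\circ\qquad(i,j\in\mathcal J,\ 1\le k\le m)
\]
and is stable under bracketing with every $b_i^\circ$ and $\sigma_i^{(k)}$,
$i\in\mathcal J$. Write $\LL_{\mathcal J}(p)$ for its values at $p$. One regime
gives the parabolic H\"ormander condition, and $\sigma\equiv0$ gives the strong
bracket condition of \cite{BH,BLMZ}.

\begin{thm}[Brackets across regimes]\label{thm:bracket}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\LL_{\mathcal J}(p)=\R^d$ and that the graph on
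$\mathcal J$ with edges $\{i\to j:q_{ij}(p)>0\}$ is strongly connected. Then
for each $\ell\in\mathcal J$ some plan is admissible and regular from
$(p,\ell)$.
\item Suppose all $b_i,\sigma_i$ are real analytic. If some plan is admissible
and regular from $(p,\ell)$, then $\LL_\Sset(p)=\R^d$.
\end{enumerate}
\end{thm}

Combining this with Theorem~\ref{thm:ergodic} gives the following.

\begin{cor}\label{cor:bracket}
Let Assumption~\ref{ass:lyap} hold. The process is exponentially ergodic if the
hypothesis of Theorem~\ref{thm:bracket}\textup{(i)} holds and some $(p,\ell)$
with $\ell\in\mathcal J$ is accessible from all of $E$. If all $b_i,\sigma_i$
are analytic and $(q_{ij}(x))$ is irreducible for every $x$, then this
condition, with $\mathcal J=\Sset$, is also necessary.
\end{cor}

\section{Minorization and its converse}\label{sec:proofs}

\subsection{Switching schedules and controlled endpoints}

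We first change time so that the lengths of the visits become smooth parameters
of a single equation. Fix a word $\iota=(\iota_0,\dots,\iota_n)$. The lengths
$s_r=\tau_{r+1}-\tau_r$ range over
\[
\Sigma_T=\{s\in(0,\infty)^{n+1}:s_0+\dots+s_n=T\},
\]
which carries the measure $ds=ds_0\cdots ds_{n-1}$, a unit mass if $n=0$. Put
$t_r=r/(n+1)$. Choose $\alpha_r\in C^\infty(\R)$ positive on $(t_r,t_{r+1})$
and zero elsewhere, with $\int\alpha_r^2=1$. Set
\[
B(t,s,y)=\sum_rs_r\alpha_r(t)^2b_{\iota_r}(y),\qquad
S(t,s,y)=\sum_r\sqrt{s_r}\,\alpha_r(t)\sigma_{\iota_r}(y),
\]
and define $B^\circ$ as $B$ with $b^\circ$ in place of $b$. It is the
Stratonovich drift of $(B,S)$. For $0\le t\le1$, let $Y=Y^{x,s}$ and
$\psi=\psi^{x,s,v}$ start at $x$ and solve
\[
dY=B(t,s,Y)\,dt+S(t,s,Y)\,dW,\qquad
\dot\psi=B^\circ(t,s,\psi)+S(t,s,\psi)v.
\]

The clock $c(t)=\sum_rs_r\int_0^t\alpha_r^2$ is a homeomorphism from $[0,1]$ to
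$[0,T]$ with $c(t_r)=\tau_r$. The map $u\mapsto v=\sqrt{\dot c}\,(u\circ c)$ is
an isometry onto $L^2=L^2([0,1];\R^m)$, and $\psi=\phi\circ c$. We therefore
identify plans with word $\iota$ and duration $T$ with pairs
$(s,v)\in\Sigma_T\times L^2$, and write $\EE(x,s,v)=\psi^{x,s,v}_1$.

Likewise, $Y$ has the law of the diffusion with the prescribed schedule, read
along the clock $c$. For a continuous path $y$ put
\[
L_s(y)=\exp\Bigl(-\sum_rs_r\int_0^1\alpha_r(t)^2q_{\iota_r}(y_t)\,dt\Bigr)
\prod_{r=1}^nq_{\iota_{r-1}\iota_r}(y_{t_r}),
\]
and put $L_s(Y)=0$ if $Y$ explodes. Along a frozen path $y$ in regime $i$, the
first switch occurs in $dt$ and leads to $j$ with probability
$e^{-\int_0^tq_i(y)}q_{ij}(y_t)\,dt$. Iterating this, as in
\cite[Section~3.2]{Cheng}, and summing over words gives
\begin{equation}\label{eq:expansion}
P_T((x,i),A)=\sum_{\iota:\,\iota_0=i}\int_{\Sigma_T}
\E\bigl[\one_A(Y_1^{x,s},\iota_n)L_s(Y^{x,s})\bigr]\,ds .
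\end{equation}
By Assumption~\ref{ass:local}(ii), the set $\{(s,y):L_s(y)>0\}$ is open, and on
it $L$ is locally bounded away from zero.

To apply the lemmas of Appendix~\ref{app}, we adjoin $t$ and any parameters as
state variables, with velocities one and zero. We then multiply the
coefficients of the $y$-equation by a smooth compactly supported cutoff. The
result is an autonomous equation with drift in $C_b^1$ and diffusion
coefficient in $C_b^2$. We call it the \emph{localized equation}. Its
stochastic and controlled paths are the original ones while they stay in an
open set where the cutoff equals one.

\begin{lem}[The endpoint differential]\label{lem:endpoint}
The map $(x,s,v)\mapsto\psi^{x,s,v}\in C([0,1];\R^d)$ is $C^1$ on its domain,
which is open. One has $D_x\EE=J_{T,0}$, and the differential of
$\EE(x,\cdot)$ on $\Sigma_T\times L^2$ has range $\RR$. Hence admissibility is
an open condition and the rank is lower semicontinuous.
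\end{lem}

\begin{proof}
The first claim is the implicit function theorem for
$\psi=x+\int(B^\circ+Sv)$, whose linearization in $\psi$ is an invertible
Volterra equation. Variation of constants gives $D_x\EE=J_{T,0}$,
$\Ran D_v\EE=\RR^\sigma$, and
\begin{equation}\label{eq:ds}
\partial_{s_r}\EE=\frac1{s_r}\int_{\tau_r}^{\tau_{r+1}}
J_{T,t}\bigl(b^\circ_{\iota_r}+\tfrac12\sigma_{\iota_r}u_t\bigr)(\phi_t)\,dt .
\end{equation}
Fix $r$, omit the index $\iota_r$, and put $f_t=b^\circ+\sigma u_t$. For any
$C^1$ field $g$, almost everywhere on this visit,
\begin{equation}\label{eq:transport}
\frac d{dt}J_{T,t}\,g(\phi_t)=J_{T,t}[f_t,g](\phi_t).
\end{equation}
Let the covector $\eta$ annihilate $\RR^\sigma$. Taking $g=\sigma^{(k)}$ shows
that $\eta J_{T,t}[f_t,\sigma^{(k)}](\phi_t)=0$ almost everywhere. Since
$[f_t,b^\circ]=-\sum_ku_t^k[f_t,\sigma^{(k)}]$, the function
$\eta J_{T,t}b^\circ(\phi_t)$ is constant on $[\tau_r,\tau_{r+1}]$. By
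\eqref{eq:ds}, $\partial_{s_r}\EE$ is congruent modulo $\RR^\sigma$ to
$J_{T,t}b^\circ_{\iota_r}(\phi_t)$ for each $t$ in that interval. The vectors
$\partial_{s_{r-1}}-\partial_{s_r}$ span the tangent space of $\Sigma_T$, and
they give the remaining generators in \eqref{eq:R}.
\end{proof}

Suppose $\gamma'$ is admissible from $z'$ with endpoint $z$, and $\gamma$ is
admissible from $z$ with duration $T$. Running $\gamma'$ and then $\gamma$, and
merging the two adjacent visits, gives an admissible plan $\gamma'\star\gamma$.
By \eqref{eq:R},
\begin{equation}\label{eq:concat}
\RR(z',\gamma'\star\gamma)=J_{T,0}\,\RR(z',\gamma')+\RR(z,\gamma),
\end{equation}
where $J$ belongs to $\gamma$. Concatenation and Lemma~\ref{lem:endpoint} also
give
\begin{equation}\label{eq:trans}
z\in\Gamma(z')\quad\Longrightarrow\quad\Gamma(z)\subset\Gamma(z').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
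(i) Finitely many regimes suffice for the brackets and for paths connecting
them with $\ell$, so we may assume that $\mathcal J$ is finite. Choose a
neighborhood $O$ of $p$ on which the coefficients are smooth,
$\LL_{\mathcal J}$ has rank $d$, and the edges of the graph have positive
rates. Let $\mathcal F=\{b_i^\circ+\sigma_iw:i\in\mathcal J,\ w\in\R^m\}$, and
lift $f\in\mathcal F$ to $\hat f=(1,f)$ on $\R\times O$. The Lie algebra
generated by the lifts contains $(1,b_\ell^\circ)$ and
$\{0\}\times\LL_{\mathcal J}$, so it has rank $d+1$.

We use Krener's argument \cite{Kre}. Suppose that $0\le k\le d$ and that
\[
(a_1,\dots,a_k)\longmapsto e^{a_k\hat f_k}\cdots e^{a_1\hat f_1}(0,p)
\]
embeds an open set of positive times, with all paths in $\R\times O$. If every
lift were tangent to the image, all brackets would be too, which is impossible.
Following a nontangent lift for a short time gives such an embedding with
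$k+1$ factors. We arrive at $k=d+1$. The first coordinate is $\sum a_j$, so the
spatial endpoint has rank $d$ when this sum is held fixed.

Now insert visits of length $\varepsilon$ with zero control, so that the word
starts at $\ell$ and follows edges of the graph. For small $\varepsilon$ the
path stays in $O$, and the rank in $(a_j)$ is still $d$. The resulting plan is
admissible and has a piecewise constant control. By \eqref{eq:transport}, the
derivative of its endpoint in the length of a piece with field $f$ is
$J_{T,t}f(\phi_t)$, for any $t$ in that piece. Derivatives with fixed total
length are thus combinations of vectors $J_{T,t}(f-f')(\phi_t)$, taken at
junctions of consecutive pieces. All of these lie in $\RR$, so $\RR=\R^d$.

(ii) This is the classical argument for analytic systems \cite{SJ}. By
Lemma~\ref{lem:endpoint} we may assume that $u$ is piecewise constant. For
$f=b_i^\circ+\sigma_iw$ and $g\in\LL_\Sset$, the map
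$t\mapsto(De^{tf}(x))^{-1}g(e^{tf}x)$ is analytic. Its derivatives at zero are
$(\operatorname{ad}f)^kg(x)\in\LL_\Sset(x)$, so it stays in $\LL_\Sset(x)$.
Induction over the pieces gives
$J_{t,0}^{-1}\LL_\Sset(\phi_t)\subset\LL_\Sset(p)$. Hence
$\R^d=\RR\subset J_{T,0}\LL_\Sset(p)$.
\end{proof}

\subsection{From regular plans to local minorization}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{1. Choose a deterministic family.}
Let $(s^*,v^*)$ represent the plan, and put $\psi^*=\psi^{p,s^*,v^*}$. Choose
$0<\delta<\frac12\min_rs_r^*$ and $c_0>0$ such that
\begin{equation}\label{eq:weight}
L_s(y)\ge c_0\quad\text{if }|s-s^*|<\delta\text{ and }
\|y-\psi^*\|_\infty<\delta .
\end{equation}
By Lemma~\ref{lem:endpoint} and density, there are tangent vectors
$(e_j,v_j)$, $1\le j\le d$, to $\Sigma_T\times L^2$ such that the $v_j$ are
smooth and the matrix $A$ with columns $D\EE(p,s^*,v^*)(0,e_j,v_j)$ is
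invertible. Write $e(\xi)=\sum_j\xi_je_j$ and $v(\xi)=\sum_j\xi_jv_j$. For a
small closed ball $Q\subset\R^d$ with center $0$ and radius $\rho$, the paths
$\psi=\psi^{p,s^*+e(\xi),v^*+v(\xi)}$, $\xi\in Q$, satisfy
\begin{equation}\label{eq:family}
|e(\xi)|<\delta/2,\qquad\|\psi-\psi^*\|_\infty<\delta/2,\qquad
|A^{-1}(\psi_1-y_*)-\xi|<\rho/4 .
\end{equation}
By compactness of $Q$, these inequalities persist when $(p,s^*,v^*)$ is
replaced by $(x,s,\tilde v)$. Here $\tilde v$ is one smooth control close to
$v^*$, and $x$ and $s$ range over compact neighborhoods $U$ of $p$ and
$\mathcal D\subset\Sigma_T$ of $s^*$. We take $|s-s^*|<\delta/2$ on
$\mathcal D$ and put $h^\xi=\tilde v+v(\xi)$.

\emph{2. Find one event that serves all parameters.}
For $(x,s,\xi)\in U\times\mathcal D\times Q$, consider
\[
d\hat Y=B(t,s+e(\xi),\hat Y)\,dt
+S(t,s+e(\xi),\hat Y)\,(dW+h^\xi_t\,dt),\qquad\hat Y_0=x .
\]
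Localize it with $(t,s,\xi)$ as additional variables. Take the cutoff equal to
one near the set where $t\in[0,1]$, $(s,\xi)\in\mathcal D\times Q$, and $y$ is
within $\delta$ of $\psi^*([0,1])$. The flow of the Stratonovich drift then
consists of the paths $\psi^{x,s+e(\xi),h^\xi}$.

Apply Lemma~\ref{lem:support} with
$\eta=\min\{\delta/2,\rho/(4\|A^{-1}\|)\}$, and then Lemma~\ref{lem:lip}. We
obtain an event $\Omega_0$ of positive probability and a constant $M$ with the
following properties. On $\Omega_0$ we have $\|W\|_\infty\le M$, every map
$G_{x,s}:\xi\mapsto\hat Y_1$ is $M$-Lipschitz on $Q$, and for all $(x,s,\xi)$
\begin{equation}\label{eq:close}
\|\hat Y-\psi^*\|_\infty<\delta,\qquad
|A^{-1}(G_{x,s}(\xi)-y_*)-\xi|\le\rho/2 .
\end{equation}
In particular, the cutoff has no effect on $\Omega_0$.

\emph{3. Average over the parameters.}
Fix $(x,s,\xi)$. Under the density
$\exp(-\int h^\xi\cdot dW-\frac12\int|h^\xi|^2dt)$, the solution without cutoff
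has the law of $Y^{x,s+e(\xi)}$. Since $h^\xi$ is smooth, integration by parts
bounds this density below on $\Omega_0$ by a constant $c_1>0$ independent of
$\xi$. In \eqref{eq:expansion}, keep only the word $\iota$ and the lengths in
$\mathcal D+e(\xi)$. By \eqref{eq:weight} and \eqref{eq:close}, for each
$\xi\in Q$,
\begin{equation}\label{eq:lower}
P_T((x,\iota_0),D\times\{\iota_n\})\ge
c_0c_1\int_{\mathcal D}\PP\bigl(\Omega_0\cap\{G_{x,s}(\xi)\in D\}\bigr)\,ds .
\end{equation}

Let $B_*$ have center $y_*$ and radius $\rho/(2\|A^{-1}\|)$. On $\Omega_0$, for
$y\in B_*$, the continuous map $\xi\mapsto\xi-A^{-1}(G_{x,s}(\xi)-y)$ sends $Q$
into itself by \eqref{eq:close}. Brouwer's theorem gives
$B_*\subset G_{x,s}(Q)$. An $M$-Lipschitz map multiplies volume by at most
$M^d$, so
\[
\Leb\{\xi\in Q:G_{x,s}(\xi)\in D\}\ge M^{-d}\Leb(D\cap B_*).
\]
Averaging \eqref{eq:lower} over $Q$ proves \eqref{eq:local} with
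$c_*=c_0c_1\PP(\Omega_0)\int_{\mathcal D}ds\,/\,(M^d\Leb(Q))$.
\end{proof}

\begin{lem}[Entrance]\label{lem:entrance}
If $\OO_T(z)$ meets an open set $O\subset E$, then $P_T(\cdot,O)$ is bounded
away from zero on a neighborhood of $z$.
\end{lem}

\begin{proof}
Take an admissible plan with endpoint $(y_*,\iota_n)\in O$. Repeat the
preceding proof up to \eqref{eq:lower} with $\xi=0$, omitting the conditions
that involve $A$. This does not use regularity. Choose $\delta$ so small that
the ball $D$ of radius $\delta$ about $y_*$ satisfies
$D\times\{\iota_n\}\subset O$. Then the integrand in \eqref{eq:lower} equals
$\PP(\Omega_0)$.
\end{proof}

\subsection{From minorization to regular plans}

\begin{lem}[Approximation along a curve]\label{lem:approx}
Fix $\iota$, $x$ and $s$. Almost surely on $\{L_s(Y^{x,s})>0\}$, there is a
continuous curve $\vartheta\mapsto v^\vartheta\in L^2$, defined for large
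$\vartheta$, such that the plans $(s,v^\vartheta)$ are admissible from
$(x,\iota_0)$ and $\psi^{x,s,v^\vartheta}\to Y^{x,s}$ uniformly as
$\vartheta\to\infty$. In particular, $P_T(z,\cdot)$ is carried by $\Gamma(z)$.
\end{lem}

\begin{proof}
For each integer $R$, localize with a cutoff equal to one for $|y|\le R+1$ and
$t\in[0,1]$, and apply Lemma~\ref{lem:curve}. On $\{\|Y\|_\infty\le R\}$ the
controlled paths eventually stay in $\{|y|<R+1\}$, so they solve the original
equation. They are eventually admissible because $\{L_s>0\}$ is open. The last
claim follows from \eqref{eq:expansion}.
\end{proof}

\begin{lem}[Null sets]\label{lem:null}
If $D\subset E$ is a null Borel set, then $P_T(z,D)=0$ for almost every $z$.
\end{lem}

\begin{proof}
Fix $\iota$, $s$ and $R$, and localize as above. By Lemma~\ref{lem:lip}, the
localized map $x\mapsto Y_1^{x,s}$ is almost surely bi-Lipschitz on bounded
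sets, so it pulls null sets back to null sets. Hence
\[
\int_{\R^d}\PP\bigl((Y_1^{x,s},\iota_n)\in D,\ \|Y^{x,s}\|_\infty\le R\bigr)
\,dx=0 .
\]
Let $R\to\infty$ and apply Tonelli's theorem in \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:local} shows that (a) implies (b). In (b),
Lemma~\ref{lem:null} forces $\nu\ll\Leb$, which gives (c). A submersion is
open, so (a) implies (d) by Lemma~\ref{lem:endpoint}. It remains to prove the
last assertion when $d_*<d$, since it excludes both (c) and (d).

\emph{1. Every state of $\Gamma(z)$ admits a plan of rank at least $d_*$.}
Fix a plan of rank $d_*$ from $z$. By Lemma~\ref{lem:endpoint}, it is
admissible and has rank at least $d_*$ from every state near $z$. By
recurrence, such a state can be reached from any $z_0\in\Gamma(z)$. Concatenate
the two plans and use \eqref{eq:concat}.

\emph{2. Construct a first integral near $z_0=(x_0,i)\in\Gamma(z)$.}
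By Step~1 and Lemma~\ref{lem:endpoint}, there is an affine family of plans
$\gamma_\theta$, with $\theta$ near $0$ in $\R^{d_*}$, that have a common word
and duration and the following property. They are admissible from $(x,i)$ for
$x$ near $x_0$, and their spatial endpoint $F(x,\theta)$ has
$D_\theta F(x_0,0)$ injective.

Let $\Pi$ be the orthogonal projection onto $\Ran D_\theta F(x_0,0)$. The
implicit function theorem gives a $C^1$ map $\theta(x)$, with $\theta(x_0)=0$,
such that
\[
H(x):=F(x,\theta(x))-F(x_0,0)\in\ker\Pi .
\]
Since $D_xF$ is invertible, $DH(x_0)=(I-\Pi)D_xF(x_0,0)$ maps onto $\ker\Pi$.
Choose an open ball $U\ni x_0$ on which $H$ is a submersion into $\ker\Pi$, the
plan $\gamma_{\theta(x)}$ is admissible from $(x,i)$, and
$\Pi D_\theta F(x,\theta(x))$ is injective.

We claim that every plan $\gamma'$ admissible from $z$ with endpoint
$(x,i)\in U\times\{i\}$ satisfies
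\begin{equation}\label{eq:integral}
DH(x)\,\RR(z,\gamma')=\{0\}.
\end{equation}
Evaluate the derivatives of $F$ at $(x,\theta(x))$. By \eqref{eq:concat}, the
space $\RR(z,\gamma'\star\gamma_{\theta(x)})$ contains both
$D_xF\,\RR(z,\gamma')$ and $\Ran D_\theta F$. Its dimension is at most $d_*$ by
maximality, and $\Ran D_\theta F$ already has dimension $d_*$. Hence
$D_xF\,\RR(z,\gamma')\subset\Ran D_\theta F$. For $w\in\RR(z,\gamma')$ it
follows that
\[
DH(x)w=D_xF\,w+D_\theta F\,D\theta(x)w\in\Ran D_\theta F\cap\ker\Pi=\{0\},
\]
which proves \eqref{eq:integral}.

\emph{3. The reachable set meets countably many level sets.}
Cover $\Gamma(z)$ by countably many such sets $U_l\times\{i_l\}$, with maps
$H_l$, and fix $T$. For each word, the plans of duration $T$ that are
admissible from $z$ and end in $U_l\times\{i_l\}$ form an open subset of
$\Sigma_T\times L^2$. On this subset $H_l\circ\EE$ has zero differential, by
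\eqref{eq:integral} and Lemma~\ref{lem:endpoint}, so it is locally constant. By
separability it takes countably many values. Let $C_l$ be the countable set of
these values over all words. Then
\[
\mathcal M=\bigcup_l\ H_l^{-1}(C_l)\times\{i_l\}
\]
is a countable union of $C^1$ submanifolds of dimension $d_*$, and it contains
$\OO_T(z)$.

\emph{4. The diffusion ends in $\mathcal M$.}
Write $z=(x,\iota_0)$, and fix a word starting at $\iota_0$ and
$s\in\Sigma_T$. Almost surely on $\{L_s(Y^{x,s})>0\}$, take the curve of
Lemma~\ref{lem:approx}. The state $(Y_1^{x,s},\iota_n)$ belongs to $\Gamma(z)$,
hence to some $U_l\times\{i_l\}$. For large $\vartheta$, the function
$\vartheta\mapsto H_l(\EE(x,s,v^\vartheta))$ is defined and continuous, and it
takes values in the countable set $C_l$. It is therefore constant, so its limit
$H_l(Y_1^{x,s})$ lies in $C_l$. By \eqref{eq:expansion},
$P_T(z,E\setminus\mathcal M)=0$.
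\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{Switched Ornstein--Uhlenbeck processes}

Let $\Sset$ be finite, let $(q_{ij}(x))$ be irreducible for every $x$, and
consider
\[
dX_t=(AX_t+c_{\Lambda_{t-}})\,dt+B_{\Lambda_{t-}}\,dW_t ,
\]
where all eigenvalues of $A$ have negative real part.
Assumption~\ref{ass:lyap} holds with $V=1+x^\top Px$, where
$A^\top P+PA=-I$. The state $(-A^{-1}c_\ell,\ell)$ is accessible from
everywhere: reach regime $\ell$ by short visits and then use the zero control.
The space $\LL_\Sset$ consists of the constant fields in the smallest
$A$-invariant subspace $\mathcal W$ containing all $\Ran B_i$ and all
$c_i-c_j$. By Corollary~\ref{cor:bracket} and Theorem~\ref{thm:ergodic}, the
process converges in total variation from every state if and only if
$\mathcal W=\R^d$, and the convergence is then exponential.

For example, take $d=2$, $m=1$, $A=-I$, $B_0=B_1=(1,0)^\top$, $c_0=0$ and
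$c_1=(0,1)^\top$, with positive rates that may depend on both coordinates. Then
$\mathcal W=\R^2$. Every frozen law is singular. Every plan has
$\dim\RR^\sigma=1$, so the criterion of \cite{Cheng} does not apply. The drifts
alone fail the strong bracket condition as well.

\subsection{Minorization without a regular plan}

The states in the next proposition are necessarily not control-recurrent. The
constructions adapt the counterexamples to Sard's theorem of Kupka \cite{Kup},
Kaufman \cite{Kau} and Bates \cite{Bat}. Lerario, Rizzi and Tiberio \cite{LRT}
recently realized Kupka's mechanism in a sub-Riemannian endpoint map without
regular \emph{values}. Here we need a map without regular \emph{points} under
which the noise still has a nonsingular image.

\begin{prop}\label{prop:counter}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a system with $d=5$ and $C^\infty$ coefficients and rates, and a
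state $z$, such that a bound of the form \eqref{eq:local} holds near $z$
although no plan admissible from $z$ is regular.
\item For each $k\ge1$ there is a system with $d=2k+5$, $C^k$ drifts, constant
diffusion coefficients and smooth rates, such that a bound of the form
\eqref{eq:local} holds on an open set although no admissible plan from any
state is regular.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth function $\varrho:\R\to[0,1]$ that is positive exactly on
$(1,\infty)$. Coefficients and rates not listed below are zero.

\emph{1. The system in \textup{(i)}.}
The state is $(c,w,a,y)\in\R^3\times\R^2$, and $m=3$. The regimes are
$0,+,-,2$, with $q_{0\pm}=1$ and $q_{\pm2}=\varrho(c)$. Nothing moves in regime
$0$. In regime $2$, $d(c,w,a)=dW$. In regime $\pm$,
\[
\begin{aligned}
dc&=dt,&dw&=\sum_{n\ge1}\varepsilon_n\beta_n^1(c)\,dW^1,\\
da&=\pm\sum_{n\ge1}\delta_n\beta^2_n(c)k_n(w)\,dt,\qquad&
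dy&=\sum_{n\ge1}\beta_n^3(c)\chi_n(\pm a)h_n(w)\mathbf v_n\,dt .
\end{aligned}
\]
Here $\varepsilon_n=e^{-n^{1/3}}$, $\delta_n=e^{-n^{2/3}}$,
$\mathbf v_{2j-1}=(2^{-j},0)$ and $\mathbf v_{2j}=(0,2^{-j})$. The smooth
functions are chosen as follows.
\begin{itemize}
\item $\beta_n^1,\beta_n^2,\beta_n^3$ are rescalings of one nonnegative bump,
supported in the interiors of the successive thirds of
$[1-\frac1n,1-\frac1{n+1}]$, with
$\int(\beta_n^1)^2=\int\beta_n^2=\int\beta_n^3=1$.
\item $h_n$ and $k_n$ take values in $[0,1]$ and have period
$\varepsilon_n/n$, and $k_n=1$ wherever $h_n'\ne0$. Each of the sets
$\{k_n=0,h_n=0\}$ and $\{k_n=0,h_n=1\}$ fills a fraction at least
$\frac12(1-(n+1)^{-2})$ of a period. The derivatives of order $j$ are
$O((n^3/\varepsilon_n)^j)$.
\item $\chi_n=1$ on $(-\infty,\delta_{n+1}]$ and $\chi_n=0$ on
$[\delta_n,\infty)$. The derivatives of order $j$ are $O((n/\delta_n)^j)$.
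\end{itemize}
The three series converge uniformly with all derivatives, and $b^\circ=b$. In
words, stage $n$ refreshes $w$ and records one binary digit of $y$. If $w$
falls between two digits, the variable $a$ disables this and all later stages.
Let $z$ be the point $(-1,0,0,0)$ in regime $0$.

\emph{2. No plan from $z$ is regular.}
A plan that stays in regime $0$ has rank zero. For any other plan, let $\bar c$
be the value of $c$ at the end of the visit to $\pm$. Let $w_n$ be the value of
$w$ after stage $n$, or at the end of that visit if this comes first. Put
$a_n=\sum_{j\le n}\delta_jk_j(w_j)$. Then
\[
y_T=\sum_n\Bigl(\int_{-\infty}^{\bar c}\beta_n^3\Bigr)
\chi_n(a_n)h_n(w_n)\mathbf v_n .
\]
The quantities $\bar c,w_n,a_n$ are $C^1$ in $(s,v)$, with derivatives locally
bounded uniformly in $n$, so we may differentiate termwise.

If $h_n'(w_n)\ne0$, then $a_n\ge\delta_n$ and $\chi_n(a_n)=0$. The $n$th term
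can therefore have a nonzero differential only if $\beta_n^3(\bar c)\ne0$ or
$\chi_n'(a_n)\ne0$. In the first case, the integrals in all later terms vanish
near $\bar c$. In the second, $a_j\ge a_n>\delta_{n+1}\ge\delta_j$ for $j>n$,
so $\chi_j$ vanishes near $a_j$. Hence at most one term has a nonzero
differential. Thus $Dy_T$ has rank at most one, and the plan has rank at most
four.

\emph{3. Minorization near $z$.}
Start in regime $0$ from a point $(c_0,w_0,a_0,y_0)$ within $1/4$ of $z$, and
choose the sign so that $\pm a_0\le0$. In \eqref{eq:expansion} take $T=7$, the
word $(0,\pm,2)$, $s_0\in(1,2)$ and $s_1\in(3,4)$. The weight $L_s$ is then
bounded below. We have $w_n=w_0+\sum_{j\le n}\varepsilon_jG_j$ with independent
standard Gaussian variables $G_j$.

Call stage $n$ successful if $k_n(w_n)=0$, $h_n(w_n)\in\{0,1\}$ and
$|G_n|\le3n$. By Poisson summation, the density of $nG_n$ modulo one is within
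$3e^{-2\pi^2n^2}$ of one. Also $\PP(|G_n|>3n)\le2e^{-9n^2/2}$. Given the past,
stage $n$ therefore succeeds with either prescribed value of $h_n(w_n)$ with
probability at least $\frac12(1-2(n+1)^{-2})$. The probability that all stages
succeed and the first $N$ digits take prescribed values is at least
$\kappa2^{-N}$, where $\kappa=\prod_n(1-2(n+1)^{-2})>0$.

When all stages succeed, $a$ stays equal to $a_0$, and
$y_T-y_0=\sum_nh_n(w_n)\mathbf v_n$. Restricted to this event, the law of
$y_T-y_0$ thus dominates $\kappa\Leb$ on $[0,1]^2$. On the same event,
$(c,w,a)$ is bounded by a constant at the second switch. The last visit adds to
it an independent Gaussian vector with covariance $s_2I$, where $1<s_2<3$.
Hence the transition law dominates a fixed multiple of $\Leb$ on
$[-1,1]^3\times[\frac14,\frac34]^2$ in regime $2$.

\emph{4. Proof of \textup{(ii)}.}
Put $N=2k+2$ and begin with the cube $[0,2]^N$. At step $n\ge1$, divide each
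current cube into $2^N$ equal cells, and keep in each cell the concentric cube
of side $2^{-n}(n+2)/(n+1)$. The limit set $K$ has measure one. Label the $2^N$
children $C$ of each cube bijectively by digits
$\mathbf v_C\in\{0,\dots,2^{k+1}-1\}^2$. For a cube $C$ of step $n$, let
$\chi_C$ equal one near $C$ and be supported in the interior of its cell, with
derivatives of order $j$ of size $O((2^nn^2)^j)$. Then
\[
F=\sum_{n\ge1}2^{-(k+1)n}\sum_{C\text{ of step }n}\chi_C\mathbf v_C
\]
is a $C^k$ map from $\R^N$ to $\R^2$. The gradients of the $\chi_C$ have
disjoint supports, so $DF$ has rank at most one. Moreover, $F$ sends Lebesgue
measure on $K$ to Lebesgue measure on $[0,1]^2$.

Take states $(c,w,y)\in\R\times\R^N\times\R^2$ and regimes $0,1,2$, with
$q_{01}=1$ and $q_{12}=\varrho(c)$. Regime $0$ moves $w$ by a Brownian motion,
and regime $2$ moves $(c,w)$ by a Brownian motion. In regime $1$, $dc=dt$ and
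$dy=\beta_1^3(c)F(w)\,dt$. Near $(-1,0,0)$ in regime $0$, the minorization
follows with the same visit lengths as in Step~3, on the event that $w\in K$ at
the first switch.

The endpoint of a plan that avoids regime $2$ depends only on the final $w$ and
the time spent in regime $1$, so its rank is at most $N+1<d$. For any other
admissible plan, either $y_T=y_0$ or
$y_T=y_0+F(w)\int_{c_0}^\infty\beta_1^3$, where $w$ is the value in regime $1$.
In both cases $Dy_T$ has rank at most one.
\end{proof}

\begin{remark}
One variant is left undecided. For $C^\infty$ coefficients and without
recurrence, we do not know whether minorization on an open set forces a regular
plan from \emph{some} state of that set. Part (ii) shows that no fixed finite
order of smoothness gives this in all dimensions. The question does not affect
Theorem~\ref{thm:ergodic}.
\end{remark}

\appendix
\section{Analytic ingredients}\label{app}

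Let $f\in C_b^1(\R^N;\R^N)$ and $g_1,\dots,g_m\in C_b^2(\R^N;\R^N)$. Repeated
indices $k,l$ are summed. Let $Y_t(y)$, $0\le t\le1$, be the jointly continuous
solution of
\[
dY=f(Y)\,dt+g_k(Y)\,dW^k,\qquad Y_0=y .
\]
Put $g_{kl}=Dg_k\,g_l$ and $f^\circ=f-\frac12g_{kk}\in C_b^1$. Constants $C$
may change from line to line.

\subsection{Lipschitz bounds for the flow}

\begin{lem}\label{lem:lip}
For each compact $K\subset\R^N$ there is an almost surely finite $M$ such that
$M^{-1}|y-y'|\le|Y_1(y)-Y_1(y')|\le M|y-y'|$ for all $y,y'\in K$.
\end{lem}

\begin{proof}
Put $\Delta=Y(y)-Y(y')$ and $G^k=\int_0^1Dg_k(Y(y')+\theta\Delta)\,d\theta$, so
that
\[
d\Delta=(f(Y(y))-f(Y(y')))\,dt+G^k\Delta\,dW^k .
\]
Let $\mathsf U$ solve $d\mathsf U=G^k\mathsf U\,dW^k$ with $\mathsf U_0=I$. Its
inverse solves
$d\mathsf U^{-1}=-\mathsf U^{-1}G^k\,dW^k+\mathsf U^{-1}G^kG^k\,dt$. The $G^k$
are bounded. Since $Dg_k$ is Lipschitz, they are Lipschitz functions of
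$(y,y')$ with values in $L^p(\Omega;C[0,1])$, for every finite $p$. The
Burkholder, H\"older and Gronwall inequalities give the same Lipschitz property
for $\mathsf U^{\pm1}$. By Kolmogorov's theorem, $\|\mathsf U^{\pm1}_t\|$ is
bounded by an almost surely finite $\Xi$, uniformly over $t$ and over $(y,y')$
in a countable dense subset of $K^2$.

It\^o's formula gives
$d(\mathsf U^{-1}\Delta)=\mathsf U^{-1}(f(Y(y))-f(Y(y')))\,dt$. Hence
\[
\Bigl|\frac d{dt}\mathsf U^{-1}\Delta\Bigr|
\le\operatorname{Lip}(f)\,\Xi^2|\mathsf U^{-1}\Delta| .
\]
Both bounds follow on the dense set with
$M=\Xi\exp(\operatorname{Lip}(f)\,\Xi^2)$, and they extend by continuity.
\end{proof}

\subsection{Support of the flow}

Proving support theorems by a change of measure is a known method; see
\cite{AKS,MS}. We need uniformity in the initial point with only two
derivatives.

\begin{lem}\label{lem:support}
Let $\varphi$ be the flow of $f^\circ$. For each compact $K$ and each $\eta>0$,
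\[
\PP\Bigl(\sup_{y\in K}\|Y(y)-\varphi(y)\|_\infty<\eta\Bigr)>0 .
\]
\end{lem}

\begin{proof}
We may assume that $K$ is a cube.

\emph{1. Change the measure.}
For $\kappa\ge1$ put $\varepsilon=\kappa^{-2/5}$ and
$\tau=1\wedge\inf\{t:|W_t|\ge\varepsilon\}$. Girsanov's theorem gives a
probability $\QQ$, equivalent to $\PP$, under which
$\beta_t=W_t+\kappa\int_0^{t\wedge\tau}W_r\,dr$ is a Brownian motion. It
suffices to show that the $\QQ$-probability of the event tends to one as
$\kappa\to\infty$.

Until $\tau$, the process $W$ equals the solution of
$dO=-\kappa O\,dt+d\beta$, $O_0=0$. Scaling and subdivision into intervals of
length $1/\kappa$ give $\E_\QQ\|O\|_\infty^{12}\le C\kappa^{-5}$. Hence
$\QQ(\tau<1)\le C\kappa^{-1/5}$. For $t\le\tau$, It\^o's formula gives
\[
A_t^{kl}:=\int_0^t\bigl(\kappa W^kW^l-\tfrac12\delta_{kl}\bigr)\,dr
=-\tfrac12W_t^kW_t^l+\tfrac12\int_0^t(W^k\,d\beta^l+W^l\,d\beta^k).
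\]
So $\|A\|:=\sup_{t\le\tau}|A_t|$ tends to zero in $\QQ$-probability.

\emph{2. Estimate one trajectory.}
Put $M_t(y)=\int_0^{t\wedge\tau}g_{kl}(Y_r(y))W_r^k\,d\beta_r^l$. Apply It\^o's
formula to $Y-g_k(Y)W^k$. On $\{\tau=1\}$ this yields
\[
Y_t=y+\int_0^tf^\circ(Y_r)\,dr+\int_0^tg_{kl}(Y_r)\,dA^{kl}_r-M_t(y)
+O(\varepsilon),
\]
where the error collects $g_k(Y_t)W_t^k$ and the time integral of $W^k$ times
the generator applied to $g_k$. Integration by parts gives
$|\int_0^tg_{kl}(\varphi_r)\,dA_r^{kl}|\le C\|A\|$. Therefore
\[
|Y_t-\varphi_t|\le C(\varepsilon+\|A\|+\|M(y)\|_\infty)
+C\int_0^t(1+\kappa|W_r|^2)|Y_r-\varphi_r|\,dr .
\]
Since $\int_0^1\kappa|W|^2dr=m/2+\operatorname{tr}A_1$, Gronwall's inequality
gives, on $\{\tau=1,\|A\|\le1\}$,
\begin{equation}\label{eq:onepoint}
\|Y(y)-\varphi(y)\|_\infty\le C(\varepsilon+\|A\|+\|M(y)\|_\infty),
\end{equation}
with $C$ independent of $y$ and $\kappa$.

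\emph{3. Make the estimate uniform.}
The quadratic variation of $M(y)$ is at most $C\kappa^{-4/5}$. For each
$\eta'>0$, the exponential martingale inequality gives
\[
\QQ(\|M(y)\|_\infty>\eta')\le C\exp(-\eta'^2\kappa^{4/5}/C).
\]
Take a net in $K$ with mesh $\exp(-\kappa^{7/10})$ and at most
$C\exp(N\kappa^{7/10})$ points. By a union bound and \eqref{eq:onepoint}, the
maximum of $\|Y(y)-\varphi(y)\|_\infty$ over the net tends to zero in
$\QQ$-probability.

Under $\QQ$, the equation for $Y$ is driven by $\beta$ and has the adapted
drift $f-\kappa\one_{\{t\le\tau\}}W^k_tg_k$. Its Lipschitz constant is at most
$C\kappa^{3/5}$. Fix $p>2N$. It\^o's formula for $|Y(y)-Y(y')|^p$ and the
Gronwall and Burkholder inequalities give
\[
\E_\QQ\|Y(y)-Y(y')\|_\infty^p\le\exp(C\kappa^{3/5})|y-y'|^p .
\]
By Kolmogorov's theorem, the $\frac12$-H\"older constant of $y\mapsto Y(y)$ on
$K$ has mean at most $\exp(C\kappa^{3/5})$. The largest difference between
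$Y(y)$ and its value at the nearest net point thus has mean at most
$\exp(C\kappa^{3/5}-\frac12\kappa^{7/10})$, which tends to zero. Since
$\varphi$ is Lipschitz in $y$, the proof is complete.
\end{proof}

\subsection{A curve of Wong--Zakai approximations}

Let $W^{(n)}$ be the linear interpolation of $W$ on the grid of mesh $2^{-n}$.
For $n\ge0$ and $0\le\theta\le1$ put
\[
v^{n+\theta}=(1-\theta)\dot W^{(n)}+\theta\dot W^{(n+1)} .
\]
This is a continuous curve in $L^2$. Fix $y$, and let $\psi^\vartheta$ solve
$\dot\psi=f^\circ(\psi)+g(\psi)v^\vartheta$, $\psi_0=y$, where
$gw=\sum_kw^kg_k$. The Wong--Zakai theorem \cite[Chapter~VI, Theorem~7.2]{IW}
states that, for $f^\circ\in C_b^1$ and $g\in C_b^2$,
$\E\|\psi^n-Y(y)\|_\infty^2\to0$ along the integers.

\begin{lem}\label{lem:curve}
Almost surely, $\|\psi^\vartheta-Y(y)\|_\infty\to0$ as $\vartheta\to\infty$
through real values.
\end{lem}

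\begin{proof}
We show that, uniformly in $\theta\in(0,1)$,
\begin{equation}\label{eq:length}
\E\|\partial_\theta\psi^{n+\theta}\|_\infty\le C2^{-n/4}.
\end{equation}
The curve $\vartheta\mapsto\psi^\vartheta$ then has finite length in
$C([0,1];\R^N)$ almost surely. It therefore converges, and the Wong--Zakai
theorem identifies its limit.

\emph{1. Expand over one grid interval.}
Put $\delta=2^{-n}$ and $\psi=\psi^{n+\theta}$. Let $\Delta_j$ and $\Delta_j'$
be the sum and the difference of the increments of $W$ over the two halves of
$[j\delta,(j+1)\delta]$. All these vectors are independent, with law
$N(0,\delta I)$. Put $\rho_j=|\Delta_j|+|\Delta_j'|+\sqrt\delta$,
$y_j=\psi_{j\delta}$ and $D_j=\partial_\theta y_j$.

Translate the $j$th interval to $[0,\delta]$. There the control is
$\Delta_j/\delta+\theta\dot\ell_t\Delta_j'$, where
$\ell_t=\min\{t,\delta-t\}/\delta$. Hence $|\psi_t-y_j|\le C\rho_j$, and the
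propagators satisfy $\|J_{t,r}-I\|\le C\rho_je^{C\rho_j}$. Since $Dg$ is
Lipschitz,
\[
J_{\delta,0}=I+D(g\Delta_j)(y_j)+O(\rho_j^2e^{C\rho_j}).
\]
Variation of constants gives
$D_{j+1}=J_{\delta,0}D_j+\int_0^\delta\dot\ell_tJ_{\delta,t}\,
g(\psi_t)\Delta_j'\,dt$. Integrate by parts, using \eqref{eq:transport},
$[g\Delta_j',g\Delta_j']=0$ and $\int_0^\delta\ell_t\,dt=\delta/4$. The
integral becomes
\[
-\int_0^\delta\ell_tJ_{\delta,t}\,
[f^\circ+g\Delta_j/\delta,\,g\Delta_j'](\psi_t)\,dt
=-\tfrac14[g\Delta_j,g\Delta_j'](y_j)+O(\rho_j^3e^{C\rho_j}).
\]

\emph{2. Sum over the intervals.}
We have shown that $D_{j+1}-D_j=m_j+r_j$, where
\[
m_j=D(g\Delta_j)(y_j)D_j-\tfrac14[g\Delta_j,g\Delta_j'](y_j),\qquad
|r_j|\le Ce^{C\rho_j}(\rho_j^2|D_j|+\rho_j^3).
\]
The $m_j$ are martingale differences, and $\rho_j$ is independent of $D_j$.
Thus
\[
\E|m_j|^2\le C\delta(\E|D_j|^2+\delta),\qquad
\E|r_j|^2\le C\delta^2(\E|D_j|^2+\delta).
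\]
Since $D_0=0$, the Doob and Cauchy--Schwarz inequalities give
\[
\E\max_{i\le j}|D_i|^2\le C\delta\sum_{i<j}(\E|D_i|^2+\delta).
\]
The discrete Gronwall inequality yields $\E\max_j|D_j|^2\le C\delta$.

Inside the $j$th interval,
$|\partial_\theta\psi_t|\le Ce^{C\rho_j}(|D_j|+\rho_j)$. Put
$\rho^*=\max_j\rho_j$. Then $\E(\rho^*)^4\le\sum_j\E\rho_j^4\le C\delta$. Also
$\E e^{c\rho^*}\le e^c+\sum_j\E[\rho_j^4e^{c\rho_j}]$ is bounded in $n$ for
each $c>0$. The Cauchy--Schwarz inequality now gives \eqref{eq:length}.
\end{proof}

\end{document}
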